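# Cancelling the resolvent: a short proof of the Basit–Pryde resonance theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basit and Pryde proved that if $B\phi=A\phi+\psi$ on a locally compact abelian group and $\psi$ belongs to a class $\mathcal F$, then the spectrum of $\phi$ relative to $\mathcal F$ lies in the resonance set of the equation. We deduce their theorem, in full generality, from one convolution identity. The proof uses none of their lemmas and shows that two of their nine hypotheses can be deleted. A separate short argument gives their differential, convolution and recurrence versions without assuming that the weight has polynomial growth.

## 1. Known results and what is new

Basit and Pryde [5] study weighted-bounded solutions $\phi:G\to X$ of

$$(B\phi)(t)=A\phi(t)+\psi(t),\qquad t\in G. \tag{1}$$

Here $A$ is a closed operator on a Banach space $X$, and $B$ multiplies each character $\gamma$ by a scalar $\theta(\gamma)$. Their main theorem [5, Theorem 8.3] states that, under their hypotheses (8.2)–(8.10),

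$$\psi|_J\in\mathcal F\quad\Longrightarrow\quad \operatorname{sp}_{\mathcal F}(\phi)\subseteq\theta^{-1}(\sigma(A)). \tag{2}$$

For bounded functions, spectral criteria of this kind go back at least to Baskakov [6] and Levitan–Zhikov [10]. For Cauchy problems see Basit [2], Arendt–Batty [1] and Basit–Günzler [3, Theorem 4.3].

Short proofs by analytic continuation in a quotient space are known in special cases. These include almost periodic functions on $\mathbb R$ [11] and polynomial weights on $\mathbb R_+$ [12]. They use the resolvent of $d/dt$ and do not cover general $G$ and $B$. The only proof of the general theorem that I know is the one in [5].

The contributions of this note are as follows.

1. **A simpler proof of (2).** At each non-resonant character we prove an identity $f*\phi=k*\psi$ that does not involve $\mathcal F$. The inclusion (2) follows at once.
2. **Fewer hypotheses.** The closedness condition (8.4) on $B$ is not needed. Neither is condition (8.10), that $B$ preserve $\mathcal F$ on functions with compact spectrum, nor the density of $D(A)$.
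3. **A direct treatment of the concrete equations.** Section 6, which is not needed for (2), proves Theorems 9.4, 10.3 and 12.3 of [5] for all Beurling–Domar weights.

The idea of testing a resolvent kernel on trigonometric polynomials is taken from [5], where it is built into the hypotheses. Such kernels also appear on $\mathbb R$ in [4, 7]. Cancelling an injective resolvent is a familiar device, used for example in [12, §4]. The new observation is that this cancellation replaces everything in the original proof that depends on (8.4) and (8.10).

## 2. Setting and statement

Let $G$ be a locally compact abelian group and $X$ a complex Banach space. Let $w:G\to[1,\infty)$ be continuous, even and submultiplicative, and assume the Beurling–Domar condition

$$\sum_{n\ge1}n^{-2}\log w(nt)<\infty\qquad(t\in G).$$

Write $u_s(t)=u(t+s)$ and $\|u\|_w=\sup_t\|u(t)\|/w(t)$. Let $\mathcal U=BUC_w(G,X)$ be the Banach space of continuous $u:G\to X$ such that $\|u\|_w<\infty$ and $\|u_s-u\|_w\to0$ as $s\to0$. For $u\in\mathcal U$, the map $s\mapsto u_s$ is continuous and $\|u_s\|_w\le w(s)\|u\|_w$.

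Operators on $X$ act on functions pointwise. Let $k$ belong to $L^1_w(G)$ or to $L^1_w(G,L(X))$, with norm $\|k\|_{1,w}=\int\|k(s)\|w(s)\,ds$. For $u\in\mathcal U$,

$$k*u=\int_G k(s)u_{-s}\,ds \tag{3}$$

is a Bochner integral in $\mathcal U$, of norm at most $\|k\|_{1,w}\|u\|_w$. With $\hat k(\gamma)=\int\gamma(-s)k(s)\,ds$, we have

$$k*(\gamma x)=\gamma\,\hat k(\gamma)x\qquad(\gamma\in\widehat G,\ x\in X).$$

As in [5], $J$ is a closed subsemigroup of $G$ and $\mathcal F$ is a closed subspace of $BUC_w(J,X)$. The closed subspace

$$M=\{u\in\mathcal U:\ u|_J\in\mathcal F\}$$

is assumed to be invariant under all translations; this is condition (5.2) of [5]. The spectrum of $u$ relative to $\mathcal F$ is the closed set

$$\operatorname{sp}_{\mathcal F}(u)=\{\gamma\in\widehat G:\ \hat f(\gamma)=0\text{ for all }f\in L^1_w(G)\text{ with }f*u\in M\}.$$

Replacing $M$ by $\{0\}$ gives the Beurling spectrum $\operatorname{sp}_w(u)$.

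Let $A$ be a closed linear operator on $X$. Let $B:D(B)\to C(G,X)$ be linear, where $D(B)\subseteq\mathcal U$ contains the trigonometric polynomials $\sum\gamma_jx_j$. For $\psi\in\mathcal U$, a *solution* of (1) is a function $\phi\in D(B)$ that takes values in $D(A)$ and satisfies (1).

We use the following hypotheses. Each is implied by the condition of [5] named in brackets.

* **(H1)** [(8.5)] There is a function $\theta:\widehat G\to\mathbb C$ with $B(\gamma x)=\theta(\gamma)\gamma x$ for all $\gamma$ and $x$.
* **(H2)** [(8.6)] If $u\in D(B)$, $f\in L^1_w(G)$ and $\hat f$ has compact support, then $f*u\in D(B)$ and $B(f*u)=f*Bu$. The right side is a pointwise integral.
* **(H3)** [(8.7)] Suppose that $\xi\in D(B)$ and that $\operatorname{sp}_w(\xi)$ lies in a relatively compact open set $V$. Then there are trigonometric polynomials $\pi_n$ with $\operatorname{sp}_w(\pi_n)\subseteq V$ such that $\pi_n\to\xi$ and $B\pi_n\to B\xi$ pointwise, and $\sup_n(\|\pi_n\|_w+\|B\pi_n\|_w)<\infty$.
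* **(H4)** [(8.9)] If $\theta(\gamma_0)\in\rho(A)$, there are a relatively compact open neighbourhood $V\subseteq\theta^{-1}(\rho(A))$ of $\gamma_0$ and $h\in L^1_w(G,L(X))$ with $\hat h(\gamma)=(\theta(\gamma)-A)^{-1}$ on $V$.
* **(H5)** [(8.8)] Every resolvent of $A$ maps $\mathcal F$ into $\mathcal F$.

To obtain (H3) from (8.7), take $V_2=V$, and take for $V_1$ an open neighbourhood of the compact set $\operatorname{sp}_w(\xi)$ whose closure lies in $V$. Thus part (b) below contains [5, Theorem 8.3].

**Theorem 1.** *Assume (H1)–(H4).*

*(a) If $\theta(\gamma_0)\in\rho(A)$, there are $f\in L^1_w(G)$ with $\hat f(\gamma_0)=1$ and $k\in L^1_w(G,L(X))$ such that*

$$f*\phi=k*\psi$$

*for every $\psi\in\mathcal U$ and every solution $\phi$ of (1). The values of $k$ lie almost everywhere in the closed linear span $Z$ of the resolvents of $A$.*

*(b) If also (H5) holds and $\psi|_J\in\mathcal F$, then every solution of (1) satisfies $\operatorname{sp}_{\mathcal F}(\phi)\subseteq\theta^{-1}(\sigma(A))$.*

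## 3. Standard facts

Besides elementary properties of the integral, we use two classical results. Both are also used in [5].

**(D) Existence of cutoffs** (Domar [8]; see also [9, §4.7]). For every neighbourhood $U$ of $\gamma\in\widehat G$, there is $f\in L^1_w(G)$ such that $\hat f(\gamma)=1$ and $\hat f$ has compact support in $U$.

**(U) Uniqueness of Fourier transforms.** If $E$ is a Banach space, $k\in L^1(G,E)$ and $\hat k=0$, then $k=0$ almost everywhere. The scalar case is in [13, §1.7]. The vector case follows by applying countably many functionals, since $k$ is essentially separably valued.

We also record two immediate properties of the Beurling spectrum.

* We have $\operatorname{sp}_w(f*u)\subseteq\operatorname{supp}\hat f$. Indeed, for $\gamma\notin\operatorname{supp}\hat f$, (D) gives $g$ with $\hat g(\gamma)=1$ and $\hat g\hat f=0$. Then $g*f*u=0$ by (U).
* If $\pi=\sum\gamma_jx_j$ with distinct $\gamma_j$ and nonzero $x_j$, then each $\gamma_j$ lies in $\operatorname{sp}_w(\pi)$. Indeed, $g*\pi=\sum\hat g(\gamma_j)\gamma_jx_j$, and characters are linearly independent.

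## 4. Proof of Theorem 1

Suppose that $\lambda=\theta(\gamma_0)\in\rho(A)$, and take $V$ and $h$ from (H4). By (D), choose $f$ with $\hat f(\gamma_0)=1$ and $\hat f$ compactly supported in $V$. Put

$$R=(\lambda-A)^{-1},\qquad k=h*f,\qquad \xi=f*\phi .$$

**Step 1. Rewrite the equation.** For $u\in D(B)$ define

$$Tu=u+R(Bu-\lambda u).$$

Since $\phi=R(\lambda-A)\phi$, equation (1) gives $T\phi=R(B\phi-A\phi)=R\psi$. Convolving with $f$ and using (H2), we get $T\xi=f*(R\psi)$.

**Step 2. Convolve with $h$.** For $\gamma\in V$ and $x\in X$, (H1) gives

$$T(\gamma x)=\gamma\bigl(x+(\theta(\gamma)-\lambda)Rx\bigr)=\gamma\,(\theta(\gamma)-A)Rx .$$

Hence $h*T(\gamma x)=\gamma Rx$. Since $\operatorname{sp}_w(\xi)\subseteq V$, we may take $\pi_n$ from (H3), and by linearity $h*T\pi_n=R\pi_n$.

Now $T\pi_n\to T\xi$ pointwise, and $\|h(s)(T\pi_n)(t-s)\|\le Cw(t)w(s)\|h(s)\|$ with $C$ independent of $n$. Dominated convergence and Step 1 give

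$$R\xi=h*T\xi=k*(R\psi). \tag{4}$$

**Step 3. Cancel $R$.** The transform $\hat k=\hat f\hat h$ equals $\hat f(\gamma)(\theta(\gamma)-A)^{-1}$ on $V$ and vanishes elsewhere. So it takes values in $Z$. Applying (U) in the quotient $L(X)/Z$ shows that $k(s)\in Z$ almost everywhere.

Resolvents of $A$ commute, so every element of $Z$ commutes with $R$. Thus (4) reads $R\xi=R(k*\psi)$. Since $R$ is injective, $\xi=k*\psi$. This proves (a).

**Step 4. Conclude.** Assume (H5) and $\psi\in M$. The resolvents preserve the closed subspace $M$, and hence so does every element of $Z$. Therefore $k(s)\psi_{-s}\in M$ for almost every $s$, and by (3),

$$f*\phi=k*\psi\in M.$$

As $\hat f(\gamma_0)=1$, we have $\gamma_0\notin\operatorname{sp}_{\mathcal F}(\phi)$. This proves (b). $\blacksquare$

## 5. Comparison with the original proof

The proof in [5] reaches an analogue of (4) using four nested neighbourhoods, a second cutoff, and an interchange of the unbounded operator $A$ with convolution. Steps 1 and 2 need none of these.

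The main difference comes after (4). From it, [5] concludes only that $R\xi\in M$. It then recovers $\xi$ in four further steps:

1. Another approximation argument, together with (8.4), shows that $R\xi\in D(B)$ and $BR\xi=RB\xi$.
2. The spectrum of $R\xi$ is shown to be compact, so that (8.10) gives $BR\xi\in M$.
3. The equation is used again to get $AR\xi\in M$.
4. Finally, $\xi=\lambda R\xi-AR\xi\in M$.

Step 3 above replaces this whole chain. The original proof also calls on all five parts of its Lemma 8.1, on Lemma 8.2 and on Proposition 6.3. What remains of these here is one use of dominated convergence, the integral (3) and the remarks in Section 3.

**The remaining approximation hypothesis cannot simply be deleted.** Take

$$G=\mathbb Z,\quad J=\mathbb Z_+,\quad w=1,\quad X=\mathbb C,\quad A=1,\quad \mathcal F=c_0(\mathbb Z_+).$$

Let $D(B)$ consist of the bounded sequences for which both means $m_\pm(u)=\lim_{N}N^{-1}\sum_{n=1}^Nu(\pm n)$ exist. Let $Bu$ be the constant sequence $m_+(u)-m_-(u)$. Then (H1), (H2), (H4) and (H5) hold with $\theta=0$ and $h=-\delta_0$, and the resonance set $\theta^{-1}(\sigma(A))$ is empty.

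The sequence $\phi=\mathbf 1_{\mathbb Z_+}$ solves (1) with $\psi=1-\phi$, which vanishes on $J$. But $(f*\phi)(n)\to\hat f(1)$ as $n\to+\infty$, so the trivial character lies in $\operatorname{sp}_{\mathcal F}(\phi)$. Thus Theorem 1 fails without (H3).

## 6. The concrete equations

To apply their theorem, Basit and Pryde must verify its hypotheses. Theorem 1 removes the need to check (8.4) and (8.10). For the operators they consider, (H3) and (H4) can be bypassed as well. This matters because their verification of (H4) assumes that $w$ has polynomial growth.

The argument is the classical Neumann series proof of Wiener's lemma, adapted to (1). It uses two more standard facts about $L^1_w(G)$.

First, the Gelfand space of $L^1_w(G)$ is $\widehat G$ ([8]; [9, §2.8]). The spectral radius formula therefore reads

$$\lim_{n\to\infty}\|p^{*n}\|_{1,w}^{1/n}=\|\hat p\|_\infty\qquad(p\in L^1_w(G)). \tag{5}$$

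Second, for every neighbourhood $U$ of $\gamma_0$ there is $e\in L^1_w(G)$ with

$$0\le\hat e\le1,\qquad \hat e=1\text{ near }\gamma_0,\qquad \hat e=0\text{ outside }U. \tag{6}$$

To see this, take a compact symmetric neighbourhood $W$ of $1$ with $\gamma_0W^3\subseteq U$. By (D), choose $g_0$ with $\hat g_0\neq0$ supported in $W$. A positive multiple $g$ of $g_0*\overline{g_0(-\,\cdot)}$ has $\hat g\ge0$ and $\int\hat g=1$. Put $e(t)=g(t)\int_{\gamma_0W^2}\gamma(t)\,d\gamma$. Then $e\in L^1_w(G)$, and $\hat e(\chi)=\int_{\gamma_0W^2}\hat g(\chi\gamma^{-1})\,d\gamma$ satisfies (6).

**Theorem 2.** *Let $\phi$ solve (1) with $\psi|_J\in\mathcal F$, and assume (H5). Let $\gamma_0\in\widehat G$. Suppose there are $a,b\in L^1_w(G)$ with*

$$a*B\phi=b*\phi,\qquad \hat a(\gamma_0)=1,\qquad \lambda:=\hat b(\gamma_0)\in\rho(A).$$

*Then $\gamma_0\notin\operatorname{sp}_{\mathcal F}(\phi)$.*

**Proof.** Put $R=(\lambda-A)^{-1}$ and $c=\lambda a-b$, so that $\hat c(\gamma_0)=0$. As in Step 1, $\phi+R(B\phi-\lambda\phi)=R\psi$. Convolving with $a$ gives

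$$a*\phi-R(c*\phi)=R(a*\psi). \tag{7}$$

Let $U$ be a neighbourhood of $\gamma_0$ on which $|1-\hat a|\le\frac13$ and $\|R\|\,|\hat c|\le\frac13$. Take $e$ as in (6). Define bounded operators on $\mathcal U$ by

$$Pu=(e-e*a)*u,\qquad Qu=R(e*c*u).$$

They commute, and they preserve $M$ by (3) and (H5). By (5), each has spectral radius at most $\frac13$. So $P+Q$ has spectral radius at most $\frac23$.

By (D), choose $f$ with $\hat f(\gamma_0)=1$ and $\hat f$ supported where $\hat e=1$. Then $\xi=f*\phi$ satisfies $e*\xi=\xi$. Convolving (7) with $f$ gives

$$(I-P-Q)\xi=a*\xi-R(c*\xi)=R(f*a*\psi)=:\eta\in M.$$

Hence $f*\phi=\sum_{n\ge0}(P+Q)^n\eta\in M$, and $\gamma_0\notin\operatorname{sp}_{\mathcal F}(\phi)$. $\blacksquare$

**Corollary 3.** *Assume (H5). Then (2) holds for every weight of Section 2 in each of the following cases.*

*(i) $G=\mathbb R$, $B=\sum_{j=0}^m\beta_j(d/dt)^j$ with domain $\mathcal U\cap C^m(\mathbb R,X)$, and $\theta(e^{i\tau\cdot})=\sum_j\beta_j(i\tau)^j$.*

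*(ii) $G$ is arbitrary, $Bu=\kappa*u$ with $\kappa\in L^1_w(G)$, and $\theta=\hat\kappa$. On $\mathbb Z$ this includes the recurrence operators $(Bu)(n)=\sum_{j=0}^m\beta_ju(n+n_j)$.*

**Proof.** Let $\theta(\gamma_0)\in\rho(A)$. In case (i), choose $a\in C_c^\infty(\mathbb R)$ with $\hat a(\gamma_0)=1$ and put $b=\sum_j\beta_ja^{(j)}$. In case (ii), choose $a\in L^1_w(G)$ with $\hat a(\gamma_0)=1$ and put $b=\kappa*a$.

In both cases $\hat b=\theta\hat a$. Also $a*B\phi=b*\phi$, by integration by parts in (i) and by Fubini's theorem in (ii). Apply Theorem 2. $\blacksquare$

This gives Theorems 9.4, 10.3 and 12.3 of [5] without polynomial growth of $w$ and without density of $D(A)$. In Theorem 10.3, I read the hypothesis printed as "(8.7)" as (8.8), in agreement with the other two theorems.
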